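# Repeated Signaling with Commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boleslavsky and Shadmehr show that, in a one-shot signaling game with observed actions, a committed sender attains exactly the payoffs in the join of his interim payoff graphs. We extend their characterization to long interactions and arbitrary finite monitoring, for a sender who learns i.i.d. states in advance. With observed actions, the join gives way to the part of the convex hull in which the information revealed is at most the entropy of the action. This set bounds payoffs at every horizon $n$ and is reached at rate $n^{-1/2}$, which is optimal. With noisy public signals, entropy is replaced by a capacity, and one more restriction applies exactly when no signal is conclusive. Neither result needs genericity or continuous interim payoffs, because our strategies induce the target beliefs exactly. In the limit, inverted ratings are never optimal.

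## 1 Introduction

A sender who commits to a signaling strategy usually uses it many times. An organization applies one procedure to a whole docket of grievances, and an analyst applies one rating policy to many assets. Boleslavsky and Shadmehr (2023), henceforth BS, solve the problem for one interaction with a perfectly observed action. Their main theorem (Proposition 2) identifies the attainable payoffs with the *join* of the sender's interim payoff graphs: the convex combinations that use at most one point from each graph. The restriction arises because one action can carry only one posterior. Free messages remove it and give the whole convex hull.

BS list dynamics, imperfect observability, and private information of the receiver as open directions. This paper extends their characterization in these directions. The game is played $n$ times with independent states, which the sender learns after committing and before acting. He has no messages. However, the meaning of today's action can depend on earlier actions.

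Our first result concerns observed actions. The restriction to one belief per action is replaced by a budget: the expected reduction in the entropy of the receiver's belief cannot exceed the entropy of the action. Every strategy respects the budget. Every distribution of beliefs and actions that respects it can be induced outside a fraction $O(n^{-1/2})$ of periods, by a strategy that works however long the receiver waits before responding. The exponent cannot be improved.

Our second result allows any finite monitoring structure, including signals that depend on the state. The budget now involves the capacity that a strategy leaves unused. There is also a dichotomy. If some signal is conclusive, in the sense that the sender can always prevent it, then the budget is the only constraint beyond Bayes plausibility. Otherwise there is exactly one more: past signals can never rule out a state.

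These results reverse a prediction of the one-shot model. BS show that an analyst may optimally give high ratings to bad assets and low ratings to good ones. The budget depends only on the two marginal distributions of beliefs and actions, so in the limit they are matched assortatively and the inversion disappears.

The paper draws on two literatures. The first studies communication through actions between *cooperating* players, beginning with Gossner, Hernández and Neyman (2006). Our two inequalities are belief-based forms of constraints from that literature: see Cuff and Zhao (2011) for observed actions, and Larrousse, Lasaulce and Wigger (2015) and Le Treust (2017) for noise. Massicot, Cervia and Le Treust (2026) study finite horizons for coordination through messages. In that literature the receiver follows a prescribed rule, so it does not matter what else the code tells her. Here she exploits everything she learns.

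The second literature limits communication in the persuasion model of Kamenica and Gentzkow (2011). Aybas and Turkel (2019) bound the number of messages. Closest to us, Le Treust and Tomala (2019) link many persuasion problems through a noisy channel and obtain an entropy constraint. Their messages do not enter payoffs, they control beliefs approximately, and they break ties against the sender. Approximate control is not enough in the model of BS, where an arbitrarily small error in beliefs can destroy the payoff. Our contribution is to show that the cooperative constraints remain sufficient against a strategic receiver with exact beliefs, to find the one exception, and to obtain the optimal rate for observed actions.

### 1.1 An Example

Take the adjudication game of BS. A grievance is invalid with prior probability $1/4$. A remedy gives the organization $0$. A dismissal gives it $1$ if stakeholders assign probability at least $1/2$ to invalidity, and $1/2$ otherwise.

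With one case, the best payoff is $1/2$. With free messages it is $3/4$: the organization always dismisses, and splits the prior equally into beliefs $0$ and $1/2$.

Now suppose that it has a long docket and no messages. The same split reveals $H(1/4)-1/2\approx0.311$ bits per case, where $H(p)$ is the entropy of a coin with bias $p$. Remedying one case in sixteen gives the action entropy $H(1/16)\approx0.337$. So the budget allows the following plan:

- dismiss half the cases at belief $1/2$;
- dismiss $7/16$ of them at belief $0$;
- remedy $1/16$ of them at belief $0$.

The payoff is $23/32$. By choosing *which* valid grievances to remedy, the organization recovers seven eighths of what confidentiality took from it.

## 2 Theory

**Preliminaries.** The stage game is that of BS. The state space $\Omega$ and the sender's action set $S$ are finite, and the receiver's action set $A$ is compact metric. The sender's payoff $v(s,a,\omega)$ and the receiver's payoff $u(s,a,\omega)$ are continuous in $a$. The prior $\mu_0$ has full support.

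Let $\hat v(\mu,s)$ be the sender's expected payoff when the receiver best responds to action $s$ at belief $\mu$, with ties broken in his favor. It is bounded and upper semicontinuous. Write $V^{jo}$ for the one-shot value at $\mu_0$ (the join envelope) and $V^{co}$ for the value with free messages (the concave envelope).

Logarithms are base two, $H$ is entropy, $I$ is mutual information, and $\|\cdot\|$ is the $\ell_1$ distance. We write $s^t=(s_1,\dots,s_t)$.

**Timing.** The states $\omega_1,\dots,\omega_n$ are independent draws from $\mu_0$. The sender commits to a strategy, learns $\omega^n$, and takes actions $s_1,\dots,s_n$. He does not observe the receiver's responses. She responds to period $t$ at a fixed date $d_t\in\{t,\dots,n\}$, holding belief $\mu_t=\Pr(\omega_t=\cdot\mid s^{d_t})$.

**Sender's Problem.** A strategy *induces* the distribution of $(\mu_t,s_t)$, with $t$ drawn uniformly. The sender's average payoff is the expectation of $\hat v$ under this distribution. Let $V_n$ be its supremum, so $V_1=V^{jo}$.

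One could apply the theorem of BS to the whole $n$-period game, but that requires joining $|S|^n$ graphs over beliefs on $\Omega^n$. We want a description in terms of the stage game.

**Definition 1** (Affordable Distributions). A finitely supported distribution $\tau$ on $\Delta(\Omega)\times S$, with action marginal $\tau_S$, is *affordable* if $E_\tau[\mu]=\mu_0$ and
$$H(\mu_0)-E_\tau[H(\mu)]\le H(\tau_S).\tag{1}$$
Let $V^{en}$ be the maximum of $E_\tau[\hat v]$ over affordable $\tau$.

The maximum exists. By Carathéodory's theorem, $|\Omega|+2$ beliefs per action suffice to preserve the conditional means of $\mu$, $H(\mu)$ and $\hat v$. We are then maximizing an upper semicontinuous function on a compact set.

**Proposition 1** (Observed Actions).

1. *For every horizon and all response dates, every strategy induces an affordable distribution.*
2. *For every affordable $\tau$ there is a constant $K$ such that, for every $n$, a single strategy induces a distribution within $\ell_1$ distance $K/\sqrt n$ of $\tau$ for all response dates. In particular,*
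$$0\le V^{en}-V_n=O(n^{-1/2}).$$
3. *There are a finite game and $c>0$ such that $V^{en}-V_n\ge c/\sqrt n$ for all large $n$ and all response dates.*

The distance in part 2 means that the receiver's belief usually *equals* one of the target beliefs. This is why no continuity is needed.

To see the role of the join, label every action history with a belief, drawn from $\tau$ conditional on the last action. After any history, each action leads to one belief, so the sender plays a point of the join. But this point lies above a prior that depends on the history, and averaging over histories convexifies the join. Inequality (1) says that there are enough histories to account for the true distribution of states.

**Remark 1.** With immediate responses, advance knowledge is essential. If the sender learns $\omega_t$ only in period $t$, the history is independent of $\omega_t$, and his value is $V^{jo}$. Limited advance knowledge suffices: if states arrive in batches of $k$, part 2 gives him $V^{en}-O(k^{-1/2})$.

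### 2.1 Imperfect Monitoring

Now the receiver sees only a signal $y_t$ from a finite set, drawn from $\rho(\cdot\mid s_t,\omega_t)$. She responds immediately, knowing $y^t$. Signals are public, so $s_t$ may depend on $y^{t-1}$.

The relevant belief is her *forecast* $q_t\in\Delta(\Omega\times S)$, the distribution of $(\omega_t,s_t)$ given $y^{t-1}$. A forecast $q$ consists of a prior $q_\Omega$ and a one-shot strategy. Let $\varphi(q)$ be the sender's one-shot payoff from this prior and strategy when the receiver best responds to the signal. His average payoff is $E[\varphi(q_t)]$, with $t$ uniform.

**Definition 2** (Spare Capacity). The *spare capacity* of $q$ is
$$C(q)=\sup_\xi\,\{I(\xi;y)-I(\xi;\omega)\}.$$
The supremum is over finite-valued $\xi$ jointly distributed with $(\omega,s)\sim q$. Given $(\xi,\omega,s)$, the signal $y$ has distribution $\rho(\cdot\mid s,\omega)$.

This is the capacity formula of Gelfand and Pinsker (1980), with $q$ held fixed. If $y=s$, then $C(q)=H(s\mid\omega)$: the expression is at most $I(\xi;s\mid\omega)$, and $\xi=s$ attains the bound.

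**Definition 3** (Conclusive Signals). A signal $y$ is *conclusive* if $\rho(y\mid s,\omega)>0$ for some $(s,\omega)$, and in every state some action gives it probability zero.

**Proposition 2** (Imperfect Monitoring). *Consider these conditions on a finitely supported distribution $\tau$ of forecasts:*

- *(a) $E_\tau[q_\Omega]=\mu_0$;*
- *(b) $H(\mu_0)-E_\tau[H(q_\Omega)]\le E_\tau[C(q)]$;*
- *(c) if no signal is conclusive, then $q_\Omega$ has full support for every $q$ in the support of $\tau$.*

*Then:*

1. *For every horizon and strategy, the distribution of $q_t$ satisfies (a)–(c).*
2. *Every $\tau$ satisfying (a)–(c) is the $\ell_1$ limit of such distributions as $n\to\infty$. Hence $V_n$ converges to the supremum of $E_\tau[\varphi]$ subject to (a)–(c).*
3. *If the sender does not observe the signals, every $\tau$ satisfying (a) and (b) is still a weak limit of such distributions. Hence, if $\varphi$ is continuous, the limit value is unchanged and (c) can be omitted.*

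Part 3 covers a receiver with private information. Parts 1 and 2 use only that $\varphi$ is bounded, so they also apply when part of $y_t$, such as the state itself, becomes public only after the response.

Proposition 2 states no rate, and its last part assumes continuity. Both features are unavoidable.

**Proposition 3** (Sharpness).

1. *For every sequence $a_n\in(0,1]$ decreasing to zero, there is a game with noisy public signals and continuous $\varphi$ in which $\lim_kV_k-V_n\ge a_n$ for all $n$.*
2. *There is a finite game in which the limit value is strictly lower when the sender does not observe the signals.*

### 2.2 Is Repetition Beneficial?

Return to observed actions. We have $V^{jo}\le V^{en}\le V^{co}$.

**Corollary 1** (Repetition vs. Messages).

1. *$V^{en}=V^{co}$ if and only if some distribution that is optimal with free messages satisfies (1).*
2. *Let $|S|\ge2$. Suppose that an optimal one-shot strategy randomizes, or leaves an action unused, or induces beliefs near which the corresponding functions $\hat v(\cdot,s)$ are Lipschitz. Then $V^{en}>V^{jo}$ if and only if $V^{co}>V^{jo}$.*

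Under these conditions, a sender who would gain from messages also gains from linking his decisions.

## 3 Application: Rating Design

In the rating model of BS, $\mu$ is the probability that an asset is good, and
$$\hat v(\mu,\text{high})=F(\mu)+b-c(1-\mu),\qquad \hat v(\mu,\text{low})=F(\mu),$$
where $b,c>0$, $F(0)=0$ and $F(1)=1$. For convex $F$ and $c<b$, BS find that the optimal one-shot policy at low priors can rate every bad asset high and every good asset low.

**Corollary 2** (No Inversion). *If an affordable $\tau$ attains $V^{en}$ and its support contains $(\mu,s)$ and $(\mu',s')$, then*
$$\hat v(\mu,s)+\hat v(\mu',s')\ge\hat v(\mu,s')+\hat v(\mu',s).$$
*In the rating model, every belief that accompanies a high rating is therefore at least as large as every belief that accompanies a low rating.*

An improvement is easy to exhibit. Inversion does as well as truthful rating only if $(1-\mu_0)(b-c)\ge\mu_0b$, which requires $\mu_0<1/2$. Keep the frequency of low ratings at $\mu_0$, assign all of them to bad assets, and continue to reveal every asset's quality. Inequality (1) holds with equality, and the payoff rises by $c\mu_0$. Sophisticated investors learn as much as before, but they learn it from the sequence of ratings.

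Corollary 2 also removes the inversion in the beer-quiche game of BS, where the interim payoff advantage of beer is $2\mu-1$.

## 4 Conclusion

When a committed sender faces many independent states that he learns in advance, an information budget takes the place of the join. We have characterized his limit payoffs for observed actions with any response delay, and for any finite public monitoring with immediate responses.

We do not treat correlated states. Nor do we treat noise combined with delayed responses, which contains the noncausal coordination problem of Cuff and Schieler (2011).

## References

Aybas, Y. C., and E. Turkel (2019). "Persuasion with Coarse Communication." arXiv:1910.13547.

Boleslavsky, R., and M. Shadmehr (2023). "Signaling with Commitment." arXiv:2305.00777.

Burnashev, M. V. (1976). "Data Transmission over a Discrete Channel with Feedback: Random Transmission Time." *Problems of Information Transmission* 12.

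Cranley, R., and T. N. L. Patterson (1976). "Randomization of Number Theoretic Methods for Multiple Integration." *SIAM Journal on Numerical Analysis* 13.

Cuff, P. (2013). "Distributed Channel Synthesis." *IEEE Transactions on Information Theory* 59.

Cuff, P., and C. Schieler (2011). "Hybrid Codes Needed for Coordination over the Point-to-Point Channel." arXiv:1110.0425.

Cuff, P., and L. Zhao (2011). "Coordination Using Implicit Communication." arXiv:1108.3652.

Gallager, R. G. (1968). *Information Theory and Reliable Communication.* Wiley.

Gelfand, S. I., and M. S. Pinsker (1980). "Coding for Channel with Random Parameters." *Problems of Control and Information Theory* 9.

Gossner, O., P. Hernández, and A. Neyman (2006). "Optimal Use of Communication Resources." *Econometrica* 74.

Kamenica, E., and M. Gentzkow (2011). "Bayesian Persuasion." *American Economic Review* 101.

Larrousse, B., S. Lasaulce, and M. Wigger (2015). "Coordination in State-Dependent Distributed Networks: The Two-Agent Case." arXiv:1501.06493.

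Le Treust, M. (2017). "Joint Empirical Coordination of Source and Channel." *IEEE Transactions on Information Theory* 63.

Le Treust, M., and T. Tomala (2019). "Persuasion with Limited Communication Capacity." *Journal of Economic Theory* 184.

Massart, P. (1990). "The Tight Constant in the Dvoretzky–Kiefer–Wolfowitz Inequality." *Annals of Probability* 18.

Massicot, O., G. Cervia, and M. Le Treust (2026). "Empirical Coordination in the Finite Blocklength Regime: An Achievability Result." arXiv:2605.11810.

Wyner, A. D. (1975). "The Common Information of Two Dependent Random Variables." *IEEE Transactions on Information Theory* 21.

## 5 Appendix: Proofs

### 5.1 Observed Actions

**Proof of Proposition 1, part 1.** Beliefs average to the prior. By independence of the states and concavity of entropy,
$$n\big(H(\mu_0)-E_\tau H(\mu)\big)=\sum_tI(\omega_t;s^{d_t})\le\sum_tI(\omega_t;s^n)\le I(\omega^n;s^n)\le H(s^n)\le nH(\tau_S).\qquad∎$$

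**Proof of part 2.** If $|S|=1$, then (1) forces $\mu=\mu_0$, and there is nothing to prove. Otherwise name two actions $0$ and $1$. We may assume that $n$ is large. Write the support points of $\tau$ as $w=(\mu_w,s_w)$.

*Step 1. A bound on fluctuations that reveals nothing about any single state.* We first build a reference process. Draw $w_t\sim\tau$ and $\theta_t$ uniform on a circle of length one, all independently. For each $w$, cut the circle into arcs of lengths $\mu_w(\omega)$. Let $\omega_t$ name the arc for $w_t$ that contains $\theta_t$. Then $\omega^n$ has the product distribution $\mu_0^n$.

For $\mu_w(\omega)>0$, put
$$g(w,\omega)=\log\frac{\mu_w(\omega)\,\tau_S(s_w)}{\mu_0(\omega)}.$$
Inequality (1) says that $E[g(w_t,\omega_t)]\le0$. Define
$$D=\sup_{w,J,T}\Big|\#\{t\in T:w_t=w,\ \theta_t\in J\}-|T|\,\tau(w)\,|J|\Big|,$$
where $J$ ranges over all arcs and $T$ over all intervals of periods. Let $L=1+\lceil D\sum_{w,\omega}|g(w,\omega)|\rceil$. It has three properties.

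First, counting visits to each arc gives
$$\sum_{t\in T}g(w_t,\omega_t)\le L\quad\text{for every interval }T.\tag{2}$$

Second, $E[L]=O(\sqrt n)$. To see this, represent $(w_t,\theta_t)$ by one uniform variable on $[0,1]$, so that each set $\{w\}\times J$ is a union of at most two intervals. Let $F_t$ be the empirical distribution function of the first $t$ draws, and let $M_t=t\sup_x|F_t(x)-x|$. The Dvoretzky–Kiefer–Wolfowitz inequality, $\Pr(M_n>x)\le2e^{-2x^2/n}$ (Massart 1990), gives $E[M_n^2]\le n$. Since $M_t$ is a submartingale, Doob's inequality gives $E[\max_tM_t]\le2\sqrt n$. Finally, $D\le8\max_tM_t$.

Third,
$$\Pr(\omega_t=\cdot\mid w^n,L)=\mu_{w_t}.\tag{3}$$
Indeed, rotating all the $\theta_t$ by a common angle changes neither $L$ nor the distribution of $(w^n,\theta^n)$. So $\theta_t$ is uniform given $(w^n,L)$. (A common rotation is a standard device in numerical integration; see Cranley and Patterson 1976.)

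*Step 2. A random tree code.* For an integer $k\ge1$, a *$k$-header* is a string of actions that writes $k$ in $\lceil\log n\rceil$ binary digits and then has $\beta_k=k+\lceil6\log n\rceil$ arbitrary binary digits. Let $\ell_k$ be its length. We use only those $k$ with $\ell_k<n$.

A *node* is a header followed by a possibly empty string of actions in the support of $\tau_S$, of total length at most $n$. Nodes of length $n$ are *leaves*. Give every node other than a header an independent label, drawn from $\tau$ conditional on the node's last action.

Let $z=s^t$ be a node with a $k$-header. Using probabilities from the reference process, define
$$\lambda_z(\omega^n)=2^{-\beta_k}\prod_{i=\ell_k+1}^{t}\tau_S(s_i)\cdot\Pr\big(\omega^n,\ L=k\ \big|\ w_{\ell_k+1},\dots,w_t\text{ are the labels along }z\big).$$
Dropping the event $L=k$ bounds this by $\mu_0^n(\omega^n)\,2^{-\beta_k+\sum_ig(w_i,\omega_i)}$. By (2), $\lambda_z(\omega^n)=0$ unless the sum in the exponent is at most $k$. Hence
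$$\lambda_z(\omega^n)\le n^{-6}\mu_0^n(\omega^n).\tag{4}$$

Condition on all labels up to length $t$. The masses $\lambda_{z'}(\omega^n)$ of the children $z'$ of the nodes of length $t$ are then independent. By total probability, the expected masses of the children of $z$ sum to $\lambda_z(\omega^n)$.

*Step 3. Choosing the labels.* Fix $\omega^n$. Let $Z_t$ be the sum of $\lambda_z(\omega^n)/\mu_0^n(\omega^n)$ over nodes of length $t$ and headers longer than $t$. Then $Z_0=\Pr(\ell_L<n\mid\omega^n)\le1$, and $Z_t$ is a martingale.

As long as $Z_t\le2$, the next increment is a centered sum of independent terms in $[0,n^{-6}]$, with total variance at most $2n^{-6}$. By Bernstein's inequality, it exceeds $n^{-2}$ with probability at most $e^{-n^2/5}$. So, outside an event of probability $n|\Omega|^ne^{-n^2/5}$,
$$\sum_{\text{leaves }z}\lambda_z(\omega^n)\le(1+1/n)\,\mu_0^n(\omega^n)\quad\text{for all }\omega^n.\tag{5}$$

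Next let
$$f_w=\frac1n\sum_{\text{leaves }z}\ \sum_{\omega^n}\lambda_z(\omega^n)\cdot\#\{\text{labels along }z\text{ equal to }w\}.$$
Its mean is $E[\#\{t>\ell_L:w_t=w\}]/n\ge\tau(w)-E[\ell_L]/n$.

To bound its variance, replace the probability in the definition of $\lambda_z$ by the conditional expectation of $\mathbf 1\{L=k\}\,\#\{i>\ell_k:w_i=w\}/n$. Summing over nodes as before gives a martingale that ends at $f_w$. Each increment is a centered sum of conditionally independent terms in $[0,n^{-6}]$, whose expected total is at most one. Hence $\operatorname{Var}f_w\le n^{-5}$.

By Chebyshev's inequality, we can fix labels such that (5) holds and $f_w\ge\tau(w)-O(n^{-1/2})$ for every $w$.

*Step 4. The strategy.* Given $\omega^n$, play leaf $z$ with probability
$$\frac{\lambda_z(\omega^n)}{(1+1/n)\,\mu_0^n(\omega^n)}.$$
With the remaining probability, play $0$ throughout. This is a strategy by (5).

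Take a leaf with a $k$-header and a period $t>\ell_k$. Let $w$ be the label of its prefix $s^t$. By (3), the belief about $\omega_t$ given the whole leaf is $\mu_w$. Every sequence that is played and extends $s^t$ is a leaf with the same label at $t$. So the belief given $s^d$ is $\mu_w$ for every $d\ge t$.

The induced distribution therefore gives each $w$ probability at least $f_w/(1+1/n)\ge\tau(w)-O(n^{-1/2})$. This bounds its $\ell_1$ distance from $\tau$. The payoff bound follows because $\hat v$ is bounded. ∎

**Proof of part 3.** Let $|S|=4$ and $\mu_0=(\tfrac12,\tfrac18,\tfrac18,\tfrac18,\tfrac18)$, so $H(\mu_0)=2$. The receiver either passes or names a state. She gets $-1$ for naming a wrong state and $0$ otherwise. The sender gets $1$ unless she passes, in which case he gets $0$. Thus $\hat v$ is $1$ at degenerate beliefs and $0$ elsewhere. Full revelation with an independent uniform action is affordable, so $V^{en}=1$.

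Fix a strategy, and let $T$ be the set of periods with a degenerate belief. The sequence $s^n$ determines $T$ and the states in $T$. So its probability is at most $\prod_{t\in T}\mu_0(\omega_t)$. Sequences of probability below $4^{-n}/16$ have total probability at most $1/16$. Hence, with probability at least $15/16$,
$$\sum_{t\in T}\log\frac1{\mu_0(\omega_t)}\le2n+4.$$

The variable $\log(1/\mu_0(\omega_t))$ equals $1$ or $3$ with equal probability. By the central limit theorem, for large $n$ its sum over *all* periods exceeds $2n+\sqrt n$ with probability at least $1/8$. When both events occur, $3(n-|T|)\ge\sqrt n-4$. Therefore $1-V_n\ge(\sqrt n-4)/(48n)$. ∎

### 5.2 Imperfect Monitoring

**Proof of Proposition 2, part 1.** Condition (a) is the law of iterated expectations.

For (b) we use the telescoping argument familiar from the cooperative problem (Le Treust 2017). Put $\xi_t=(\omega_{t+1},\dots,\omega_n)$ and $G_t=I(\xi_t;y^t)$, so $G_0=G_n=0$. The chain rule and independence of the states give
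$$G_t=I(\xi_t;y^{t-1})+I(\xi_t;y_t\mid y^{t-1}),$$
$$G_{t-1}=I(\xi_t;y^{t-1})+I(\omega_t;y^{t-1})+I(\xi_t;\omega_t\mid y^{t-1}).$$
After each history, $\xi_t$ is admissible in the definition of $C(q_t)$. Hence $G_t-G_{t-1}\le E[C(q_t)]-I(\omega_t;y^{t-1})$. Summing over $t$ gives (b).

For (c), suppose that no signal is conclusive. Then each possible signal $y$ has a state $\omega(y)$ in which every action gives it positive probability. A history $y^{t-1}$ of possible signals has positive probability whenever $\omega_i=\omega(y_i)$ for all $i<t$, whatever the later states. So it rules out no value of $\omega_t$. ∎

The construction uses the soft covering lemma (Wyner 1975; Cuff 2013).

**Lemma 1.** *Let $\chi,\chi_1,\dots,\chi_M$ be i.i.d., let $K(z\mid\chi)$ be a kernel into a finite set, and let $\bar K(z)=E[K(z\mid\chi)]$. For $\alpha>0$,*
$$E\Big\|\frac1M\sum_iK(\cdot\mid\chi_i)-\bar K\Big\|\le2\Pr\big[K(z\mid\chi)>\alpha M\bar K(z)\big]+\sqrt\alpha,$$
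*where $z$ is drawn from $K(\cdot\mid\chi)$.*

*Proof.* The entries of $K$ above the threshold contribute at most the first term. The sample average of the other entries has variance at most $\alpha\bar K(z)^2$ at each $z$. ∎

Call a quantity *negligible* if it is $O(e^{-cN})$ for some $c>0$. In each use of Lemma 1, $\log(K/\bar K)$ is a sum of at most $N$ independent bounded terms, and $\log M$ exceeds its mean by a positive multiple of $N$. Hoeffding's inequality then makes the bound negligible. When we apply the lemma conditional on an i.i.d. sequence $w^N$, we average over $w^N$ before using Hoeffding's inequality.

**Proof of Proposition 2, parts 2 and 3.** It suffices to get arbitrarily close to $\tau$ at some horizon. Restarting that strategy independently then handles all large horizons.

*Step 1. Service periods.* Suppose first that $\rho$ does not depend on $s$. Then $C\equiv0$ by data processing, and (a) and (b) force $q_\Omega=\mu_0$. The sender plays each $q$ in a share $\tau(q)$ of the periods.

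Otherwise there are a signal $y^*$ and maps $\sigma_0,\sigma_1:\Omega\to S$ whose signal distributions under the prior, $\nu_0$ and $\nu_1$, satisfy $\nu_0(y^*)<\nu_1(y^*)$. If a conclusive signal exists, choose these so that $\nu_0(y^*)=0$.

In a *service period*, the sender picks a bit $j$ independently of that period's state and plays $\sigma_j(\omega_t)$. He uses that state for nothing else. The signal is then a draw from $\nu_j$.

A fair bit gives a forecast with prior $\mu_0$ and positive spare capacity. Mixing a little of this forecast into $\tau$ preserves (a) and (c). So we may assume that (b) is strict.

*Step 2. A code filled almost to capacity.* Index the support of $\tau$ by $w$, and choose a nearly optimal $\xi$ for each $q_w$. This defines a joint distribution of $(w,\xi,\omega,s,y)$ with
$$I(w;\omega)+I(\xi;\omega\mid w)<I^*:=I(\xi;y\mid w).$$
For small $\varepsilon>0$, choose rates
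$$R_0>I(w;\omega),\qquad R_1>I(\xi;\omega\mid w),\qquad R_0+R_1=(1-\varepsilon)I^*.$$
We use the block-Markov code of the cooperative literature. The last equality will keep the receiver from learning the codeword early.

There are $B$ blocks, each with $N=r^4$ *play periods*. Divide each block into $r^2$ *rounds* of $r^2$ play periods, and put $r$ service periods before each round. A round is *early* if at most $(1-2\varepsilon)N$ play periods of its block precede it.

For each block, draw a codebook. It contains i.i.d. sequences $w^N(m)$ for $m\le\lceil2^{NR_0}\rceil$. For each $m,m'$ and each $l\le\lceil2^{NR_1}\rceil$, it also contains a sequence $\xi^N(m,m',l)$, drawn letter by letter conditional on $w^N(m)$.

Define a reference distribution as follows.

- The indices $m_1,\dots,m_{B+1},l_1,\dots,l_B$ are independent and uniform.
- The pairs $(\omega,s)$ in block $b$ are drawn letter by letter conditional on $w^N(m_b)$ and $\xi^N(m_b,m_{b+1},l_b)$.
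- An initial stretch of $O(N)$ service periods transmits $m_1$ by a channel code. All other service periods use independent fair bits.

Call the list $x$ of pairs $(\omega,s)$ in a round its *plan*. Let $P_m$ be the product of the forecasts $q_{w_i(m)}$ over that round. On average over codebooks, three facts hold.

**(A)** The states are negligibly far from i.i.d. with distribution $\mu_0$. For fixed $(m_b,m_{b+1})$, Lemma 1 with rate $R_1$ shows that the states in block $b$ are negligibly far from $\prod_i(q_{w_i(m_b)})_\Omega$. This product depends only on $m_b$. Averaging over $m_b$ and using Lemma 1 with rate $R_0$ gives the claim.

**(B)** The signals before block $b$ determine an estimate $\hat m_b$ that differs from $m_b$ with negligible probability. This follows block by block from the random coding theorem (Gallager 1968): at a rate below the mutual information, here $R_0+R_1<I^*$, the average decoding error is exponentially small.

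**(C)** Take an early round of block $b$. Given $m_b$, the earlier play signals of the block and the plan $x$ are negligibly far from being independent with $x\sim P_{m_b}$. This is Lemma 1 applied to the codewords indexed by $(m_{b+1},l_b)$. Here $\log M\ge(1-\varepsilon)NI^*$, while the mean log ratio is at most $(1-2\varepsilon)NI^*+O(r^2)$.

By Markov's inequality, fix codebooks for which (A)–(C) hold in all blocks and early rounds. By the law of large numbers, we can also require that the expected frequencies of the letters $w$ in early rounds converge to $\tau$.

*Step 3. Approximate forecasts.* Let $h$ be the public history before an early round and its service periods. Put $P_h=P_{\hat m_b}$, and define the round's *error* as
$$E\big\|\Pr(x=\cdot\mid h)-P_h\big\|=\sum_{h,x}\big|\Pr(h,x)-\Pr(h)P_h(x)\big|.$$
A change in the distribution of $(h,x)$ changes the error by at most twice the $\ell_1$ size of the change.

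Given $m_b$, the history before block $b$ and the fair-bit signals are independent of the play periods of block $b$. So (B) and (C) make the error negligible under the reference distribution.

Define the *base strategy* by drawing the indices and planned actions from the reference distribution conditional on the true states of the play periods. If these states have reference probability zero, choose arbitrarily. By (A), every early round has error at most some negligible $\eta$ under this strategy.

If a plan has exactly the product distribution $P_h$, the forecast in each period of its round is exactly the corresponding $q_w$. Under the base strategy, the expected distance from that $q_w$ is therefore at most $2\eta$.

The play periods of early rounds make up a share $1-O(\varepsilon+1/B+1/r)$ of all periods. The base strategy never uses the signals. Letting $r\to\infty$, and then $B\to\infty$ and $\varepsilon\to0$, proves the weak convergence in part 3. Its statement about values follows from part 1.

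*Step 4. Correcting one round.* We now use public signals to make the forecasts exact. Consider an early round with target $P=P_h$.

If no signal is conclusive, the sender first *repairs* any plan outside the support of $P$, by changing its actions so that it enters that support. Condition (c) makes this possible. The repair is a map that preserves $P$, so it does not increase the distance between $P$ and the receiver's belief about the plan.

Put
$$p^*=\frac{\nu_0(y^*)+\nu_1(y^*)}2,\qquad\kappa=\frac{p^*}{\nu_1(y^*)-\nu_0(y^*)}\ge\frac12.$$
In a service period, let $P'$ be the receiver's current belief about the plan. The sender can compute it from the public history. With plan $x$, he picks bit $1$ with probability
$$\frac12+\kappa\left(\frac{P(x)}{P'(x)}-1\right).\tag{6}$$

Let $\gamma$ be the least positive entry of the forecasts $q_w$, and put $\delta=\gamma^{r^2}/(4\kappa)$. Then (6) lies in $[0,1]$ whenever $\|P'-P\|\le\delta$. On the support of $P$, this is because $|P/P'-1|\le1/(2\kappa)$. A plan outside that support can occur only in the conclusive case, where $\kappa=1/2$ and (6) is zero.

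Under (6), the bit is fair on average, and $\Pr(y^*\mid x)=p^*P(x)/P'(x)$. So $y^*$ occurs with probability $p^*$, and it moves the belief to exactly $P$. After any other signal $y$, Bayes' rule gives the belief
$$P'+2\kappa\,\frac{\nu_1(y)-\nu_0(y)}{\nu_1(y)+\nu_0(y)}\,(P-P').$$
Its distance from $P$ is at most $(1+2\kappa)\|P'-P\|$.

Put $\Lambda=(1+2\kappa)^r$. If the distance before any repair is at most $\delta/\Lambda$, the sender uses (6) until $y^*$ occurs or the $r$ service periods end. The distance stays at most $\delta$, so this is feasible. In all remaining service periods before rounds, he uses independent fair bits.

A correction that is started fails with probability $(1-p^*)^r$. If it succeeds, every forecast in the round is exact.

*Step 5. The corrections do not spoil later rounds.* A correction also reveals information about later plans, so we must bound its cumulative effect. Couple the corrected and base strategies by using the same states and random numbers. They coincide until a repair changes a plan or a bit differs from its fair counterpart. Call either event a *departure*.

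Let $e_j$ be the error of the $j$th early round under the corrected strategy, before repair. Let $\zeta_j$ be the probability of a departure before that round. The two distributions of $(h,x)$ are within $2\zeta_j$, so
$$e_j\le\eta+4\zeta_j.$$

A repair changes the plan with probability at most $e_j$. A bit drawn from (6) differs from the fair bit with probability $\kappa\|P'-P\|$. Summing over the service periods gives
$$\zeta_{j+1}\le\zeta_j+e_j\Big(1+\kappa\sum_{i=0}^{r-1}(1+2\kappa)^i\Big)\le\zeta_j+\Lambda e_j.$$
Thus $\eta+4\zeta_j$ grows by a factor of at most $1+4\Lambda$ per round. There are at most $Br^2$ rounds, so
$$e_j\le\eta\,(1+4\Lambda)^{Br^2}\le\exp\big(-cr^4+O(r^3)\big).$$

The threshold $\delta/\Lambda$ is $\exp(-O(r^2))$. By Markov's inequality, each correction is therefore started with probability tending to one, uniformly over early rounds. It then succeeds with probability tending to one.

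The probability of any departure also tends to zero, so the frequencies of the letters $w$ have the same limit as before. Taking limits as in Step 3 proves part 2. ∎

**Proof of Proposition 3.** Put $c_0=1-H(1/4)>0$.

*Part 1.* Let states, actions and signals be binary, with a uniform prior. The signal equals the action with probability $3/4$. Let $A=[0,1]$ and $u=-(a-\omega)^2$, so the receiver reports her belief. Choose a continuous nondecreasing $\psi:[0,\tfrac12]\to[0,1]$ with $\psi(0)=0$ and $\psi(4^{-n}/2)=a_n$. Set
$$v=\frac{1-H(a)}{c_0}\,\big(1-\psi(\min\{a,1-a\})\big).$$
Then $\varphi$ is continuous.

A fair action that is independent of the state has spare capacity at least $c_0$. So (a) and (b) allow the sender to reveal the state with probability $c_0$ and leave the prior unchanged otherwise. This pays $1$, and $\lim_kV_k\ge1$ by Proposition 2, part 3.

At horizon $n$, every belief gives each state probability at least $4^{-n}/2$. Also $\sum_tI(\omega_t;y^t)\le I(\omega^n;y^n)\le nc_0$. Hence $V_n\le1-a_n$.

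*Part 2.* Take four equally likely states and the payoffs used in the proof of Proposition 1, part 3. An action consists of two bits. The first is reported correctly with probability $3/4$. Independently, the second is shown with probability $1/2$ and erased otherwise.

A signal that shows the second bit is conclusive. Uniform actions independent of the state have spare capacity at least $c_0+1/2$. Revealing a state costs two bits, so with public signals the limit value is at least $c_0/2+1/4$.

If the sender does not observe signals, every sequence of first components is possible given any states, actions and second components. So the receiver is certain of a state only if the second components alone make her certain. These carry at most $n/2$ bits about $\omega^n$. Hence $V_n\le1/4$. ∎

### 5.3 Comparisons

**Proof of Corollary 1.** Part 1 holds because $V^{en}$ is attained. In part 2, only the "if" direction needs proof.

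The slack in (1) is concave in $\tau$ and at least $-H(\mu_0)$. For the distribution induced by a one-shot strategy, it equals $H(s\mid\omega)$.

We claim that there are one-shot strategies with payoff $V^{jo}-O(\varepsilon)$ and with $H(s\mid\omega)/\varepsilon\to\infty$ as $\varepsilon\to0$.

- If the optimal strategy randomizes, keep it unchanged.
- If it leaves an action unused, play that action with probability $\varepsilon$ in every state. The other beliefs do not move.
- In the remaining case, play a uniform action with probability $\varepsilon$. Beliefs move by $O(\varepsilon)$, and so does the payoff.

In the last two cases, $H(s\mid\omega)$ is at least of order $\varepsilon\log(1/\varepsilon)$, which proves the claim.

Mix the induced distribution with an optimum for free messages, giving the latter weight $K\varepsilon$. For a large fixed $K$ and small $\varepsilon$, the mixture is affordable and pays more than $V^{jo}$. ∎

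**Proof of Corollary 2.** If the inequality fails, move equal small masses from $(\mu,s)$ and $(\mu',s')$ to $(\mu,s')$ and $(\mu',s)$. Both marginals are unchanged, so the new distribution is affordable. It pays more, a contradiction. In the rating model, with $s$ high and $s'$ low, the inequality reads $c(\mu-\mu')\ge0$. ∎
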